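\documentclass{article}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Orbits of linear maps and the permutation filter:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\let\eps\varepsilon
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\fP{\ensuremath{P_{\mathbb B}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\maketitle

\begin{abstract}
Tarasov and Vyalyi proved that two algorithmic problems are Turing
equivalent: whether the orbit of a linear map meets a polyhedral set,
and whether a regular language contains a list of all binary words of
some length (the \fP-realizability problem).

We give a short proof of their theorem, including the polynomial time
bound for the reduction from orbits to languages. It needs only
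elementary linear algebra and Euler's theorem on walks in a digraph.
It also shows that the two problems are many-one equivalent.
\end{abstract}

\section*{Introduction}

A rational square matrix $\Phi$ and a rational vector $x_0$ generate
the \emph{orbit}
\[
  \Orb_\Phi x_0=\{\Phi^nx_0: n\geq0\}.
\]
The \emph{chamber hitting problem} (CHP) asks whether some point of the
orbit satisfies a given system of linear equations and inequalities.

The case of one equation amounts to the \emph{Skolem problem}, which
asks whether an integer linear recurrent sequence contains a zero. The
Skolem problem is NP-hard~\cite{BP02} and its decidability remains
open; see~\cite{LOW26} for a recent account. Chonev, Ouaknine and
Worrell~\cite{COW15} decided the hitting problem for polyhedra of
dimension at most~2, and linked higher dimensions to open questions in
number theory.

Tarasov and Vyalyi~\cite{TV10,VT10} showed that the CHP is equivalent
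to a question about finite automata: does a given automaton accept, for
some $n$, a list of all binary words of length~$n$, written in some
order? In one direction their proof turns each constraint into a linear
recurrence, the recurrence into a weighted digraph, and the digraph
into a pair of automata. A further construction with prefixes joins the
automata of all the constraints. The other direction uses the Cayley
graph of a monoid, the theorems of Parikh and Carath\'eodory, Hilbert
bases and the Smith normal form. We know of no simpler proof in the
later literature. The proof below needs none of these steps or tools.

The paper is organized as follows. Section~\ref{statement} states the
problems and the theorem.

In Section~\ref{forward} we reduce the CHP to the question about
automata. The main new point is to encode a whole orbit vector at once.
Each binary word is colored by a signed unit vector or by zero, so that
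the colors of all words of a suitable length add up to a point of the
orbit. Different constraints then concern disjoint sets of words, and
one rule on adjacent words checks all of them.

Section~\ref{backward} contains the opposite reduction. Euler's theorem
turns acceptance into a linear system in positive integers, and
subtracting linear relations leaves systems with at most one solution.

Several ideas are borrowed. From~\cite{TV10} we take the comparison of
two counts by pairing words, the vector that counts words by their
action on an automaton, the intermediate problem on integer cones, and
the splitting of an orbit along arithmetic progressions. Our encoding
of a matrix entry resembles the one in the undecidability proof
of~\cite[Section~6]{TV10}. Writing integer sequences as differences of
word counts is classical~\cite{SaSo}, and the form of the CHP in
Lemma~\ref{normal} is essentially the simultaneous positivity problem
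of~\cite{COW15}. The description of letter counts by Euler's theorem is
used by Seidl, Schwentick, Muscholl and Habermehl~\cite{SSMH04}. The
passage to linearly independent generators goes back to Ginsburg and
Spanier~\cite{GS64}. No result of these works is assumed in the proof.

\section{CHP and the permutation filter}\label{statement}

Numbers in the input are written in binary. Automata are deterministic
and are given by their transition tables. Unit coordinate vectors are
denoted by $e_i$, and inequalities between vectors are componentwise.

\medskip

\textbf{Chamber hitting problem} (CHP).

{\sc INPUT:} a rational $d\times d$ matrix $\Phi$; a vector
$x_0\in\QQ^d$; affine functions $h_1,\dots,h_m$ with rational
coefficients; signs $\sigma_1,\dots,\sigma_m\in\{-1,0,1\}$.

{\sc OUTPUT:} `yes' iff $\Orb_\Phi x_0$ meets the \emph{chamber}
\[
  \{x\in\QQ^d: \sign h_i(x)=\sigma_i\ \text{for } 1\leq i\leq m\}.
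\]

A \emph{permutation word of rank} $n\geq1$ is a word
$\#w_1\#w_2\#\dots\#w_{2^n}\#$ whose \emph{blocks} $w_j$ are the
$2^n$ binary words of length $n$, taken in any order. The permutation
words of all ranks form the \emph{permutation filter}~\fP.

\medskip

\textbf{\fP-realizability problem.}

{\sc INPUT:} an automaton over the alphabet $\{0,1,\#\}$.

{\sc OUTPUT:} `yes' iff the automaton accepts some word of \fP.

\begin{theorem}[{\cite[Theorem~2 and Section~4]{TV10}}]\label{main}
The \textup{CHP} and the \fP-realizability problem are Turing
equivalent. Moreover, the \textup{CHP} is many-one reducible to the
\fP-realizability problem in polynomial time.
\end{theorem}

The next two sections give the two reductions. As in~\cite{TV10}, the
second one is not polynomial.

\section{Polynomial reduction from the CHP\\ to \fP-realizability}
\label{forward}

We first turn the constraints into nonnegativity of some coordinates.
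Then we write each coordinate as the difference of two word counts, and
let an automaton compare the counts. In this section coordinates are
numbered from~$0$.

\begin{lemma}\label{normal}
From an instance of the \textup{CHP} one can compute in polynomial time
an integer square matrix $B$ and a set $I$ of coordinates such that the
answer is `yes' iff, for some $n\geq1$,
\begin{equation}\label{orthant}
  (B^ne_0)_i\geq0\quad\text{for all } i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Add a coordinate that equals $1$ along the whole orbit, so that the
$h_i$ can be taken linear. Then multiply $\Phi$, $x_0$ and all $h_i$ by
a common denominator $D>0$ of their entries. The data become integral,
and $h_i(\Phi^nx_0)$ is multiplied by $D^{n+2}$, so it keeps its sign.

For an integer $t$, the conditions $t>0$, $t<0$ and $t=0$ mean,
respectively, $t-1\geq0$, $-t-1\geq0$ and $\pm t\geq0$. So, after we
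add one more coordinate equal to $1$, the constraints take the form
$H\Phi^nx_0\geq0$ with an integer matrix $H$. Put
\[
  B=\begin{pmatrix}0&0&0\\ \Phi x_0&\Phi&0\\ Hx_0&H&0\end{pmatrix},
  \qquad\text{so that}\qquad
  B^{n+1}e_0=\begin{pmatrix}0\\ \Phi^{n+1}x_0\\ H\Phi^nx_0\end{pmatrix}
  \quad(n\geq0),
\]
and let $I$ be the last group of coordinates.
\end{proof}

Pad $B$ with zero rows and columns until its order is a power of two,
$2^p$. Let $k\geq1$ be the least integer such that all entries of $B$
are less than $2^k$ in absolute value, and put $\ell=p+k$. A
\emph{digit} is a binary word of length $\ell$. We read it as a pair
$(j,u)$ of a $p$-bit number and a $k$-bit number, leading bits first.

The \emph{colors} are the vectors $0,\pm e_0,\dots,\pm e_{2^p-1}$. A
digit acts on a color $c$ by the rule
\[
  c\cdot(j,u)=
  \begin{cases}
    \sign\bigl((Bc)_j\bigr)\,e_j &\text{if } u<|(Bc)_j|,\\
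    0&\text{otherwise.}
  \end{cases}
\]
The color $\chi(w)$ of a sequence $w$ of digits is defined by
$\chi(\text{empty word})=e_0$ and $\chi(wa)=\chi(w)\cdot a$ for a
digit~$a$.

\begin{lemma}\label{sum}
The colors of all binary words of length $\ell n$ add up to $B^ne_0$.
\end{lemma}

\begin{proof}
Fix a color $c$. Since $|(Bc)_j|<2^k$, exactly $|(Bc)_j|$ values of $u$
fall under the first case of the rule. Hence $\sum_a c\cdot a=Bc$,
where $a$ runs over all digits. Therefore
\[
  \sum_{|w|=\ell n}\ \sum_a\chi(wa)=B\sum_{|w|=\ell n}\chi(w),
\]
and the claim follows by induction on $n$.
\end{proof}

Let $R$ be the language of all words $\#w_1\#\dots\#w_N\#$ whose blocks
are sequences of digits and obey the following rule.
\begin{itemize}
\item[$(*)$] For each $i\in I$, every block of color $-e_i$ is
  immediately followed by a block of color $e_i$.
\end{itemize}

A permutation word in $R$ has rank $\ell n$ for some $n\geq1$. The
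words of length $\ell n$ can be ordered according to $(*)$ iff, for
each $i\in I$, at least as many of them have color $e_i$ as have color
$-e_i$. Indeed, this is necessary because distinct blocks have distinct
successors. Conversely, give each word of color $-e_i$, $i\in I$, its
own partner of color $e_i$, list these pairs, and then list the
remaining words. By Lemma~\ref{sum}, the difference of the two counts
is $(B^ne_0)_i$. Thus $R$ meets \fP{} iff \eqref{orthant} holds for
some $n\geq1$.

It remains to build an automaton for $R$. Its state records
\begin{itemize}
\item[--] the color of the previous block (initially zero), and the
  color $c$ of the sequence of complete digits read in the current
  block;
\item[--] the position in the current digit $(j,u)$, and the bits of
  $j$ read so far;
\item[--] the result ($<$, $=$ or $>$) of comparing the bits of $u$
  read so far with as many leading bits of the $k$-bit number
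  $|(Bc)_j|$.
\end{itemize}
At the end of a digit these data determine $c\cdot(j,u)$. At the $\#$
closing a block, the automaton checks that no digit is left unfinished
and that the last two blocks respect $(*)$. It accepts if no check has
failed, the input begins and ends with $\#$, and the color of the final
block is not $-e_i$ with $i\in I$. There are $O(2^{3p}\ell)$ states.
Both $2^p$ and $\ell$ are polynomial in the input size, and the
transition table is computed in polynomial time. This completes the
first reduction.

\section{Reduction from \fP-realizability to the CHP}\label{backward}

This reduction passes through one intermediate problem.

\medskip

\textbf{Integer cone hitting problem} (IHP).

{\sc INPUT:} an integer $d\times d$ matrix $\Phi$; vectors
$x_0,v_0,v_1,\dots,v_r\in\ZZ^d$, where $r\geq0$.

{\sc OUTPUT:} `yes' iff
\begin{equation}\label{cone}
  \Phi^nx_0=v_0+y_1v_1+\dots+y_rv_r
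\end{equation}
for some $n\geq0$ and some \emph{positive} integers $y_1,\dots,y_r$.

\begin{lemma}\label{toIHP}
The \fP-realizability problem is Turing reducible to the \textup{IHP}.
\end{lemma}

\begin{lemma}\label{toCHP}
The \textup{IHP} is Turing reducible to the \textup{CHP}.
\end{lemma}

Together with Section~\ref{forward}, these two lemmas give
Theorem~\ref{main}.

\subsection{Proof of Lemma~\ref{toIHP}}

Let the automaton have state set $Q$, initial state $q_0$ and accepting
set $F$. Reading a word $w$ induces a map $f_w\colon Q\to Q$, which we
call the \emph{type} of $w$. The vector
\[
  \nu_n=\sum_{w\in\{0,1\}^n}e_{f_w}\in\ZZ^{Q^Q}
\]
counts the binary words of length $n$ of each type. Appending a bit to
each word shows that $\nu_{n+1}=\Psi\nu_n$, where $\Psi$ is the integer
matrix with $\Psi e_g=e_{f_0\circ g}+e_{f_1\circ g}$.

Form a digraph on $Q$, with loops and parallel edges allowed. For each
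$q\in Q$ and each $g\in Q^Q$ it has one edge of type $g$, going from
$q$ to $f_\#(g(q))$. Reading $w\#$ moves the automaton along the edge
of type $f_w$ that leaves the current state. Put $s=f_\#(q_0)$.

The automaton accepts a permutation word of rank $n$ iff some walk from
$s$ to a vertex $t\in F$ makes exactly $(\nu_n)_g$ steps of type $g$,
for every $g$. Indeed, an accepted permutation word traces such a walk.
Conversely, given the walk, assign the words of length $n$ and type $g$
bijectively to its steps of type $g$, and list the words in the order
of the steps.

For an edge $\eps$ from $q$ to $q'$, let $g(\eps)$ be its type and put
$\partial\eps=e_{q'}-e_q\in\ZZ^Q$. Call a set $S$ of edges
\emph{connected} if the vertex $s$, the edges of $S$ and their ends
form a connected graph when directions are ignored. The edges used by a
walk from $s$ form a connected set. We apply Euler's theorem
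(see, e.g., \cite{BJG}) in the following form. If $S$ is connected and
$y_\eps$, $\eps\in S$, are positive integers, then a walk from $s$ to
$t$ using each $\eps\in S$ exactly $y_\eps$ times, and no other edge,
exists iff $\sum_{\eps\in S}y_\eps\,\partial\eps=e_t-e_s$.

Hence the automaton accepts a permutation word iff, for some $t\in F$
and some connected $S$, the equation
\[
  \begin{pmatrix}\nu_n\\0\end{pmatrix}
  =\begin{pmatrix}0\\e_s-e_t\end{pmatrix}
  +\sum_{\eps\in S}y_\eps
  \begin{pmatrix}e_{g(\eps)}\\ \partial\eps\end{pmatrix}
\]
has a solution with $n\geq1$ and positive integers $y_\eps$. The left
side runs over the orbit of $(\nu_1,0)$ under the map
$(x,x')\mapsto(\Psi x,0)$. So each of the finitely many pairs $(t,S)$
gives an instance of the IHP, and the answer is `yes' iff it is `yes'
for one of them.\qed

\subsection{Proof of Lemma~\ref{toCHP}}

The algorithm is recursive in $r$.

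\emph{Suppose that $v_1,\dots,v_r$ are linearly dependent.} Compute an
integer relation $z_1v_1+\dots+z_rv_r=0$ in which some coefficient is
positive. Given a solution $y$ of~\eqref{cone}, keep replacing $y$ by
$y-z$ as long as all coordinates stay positive. This
preserves~\eqref{cone}. The process stops, because some coordinate
decreases, and then $1\leq y_i\leq z_i$ for some $i$.

So it suffices to try the finitely many pairs $(i,c)$ of integers with
$1\leq c\leq z_i$, and to look for a solution with $y_i=c$. Each such
question is an instance of the IHP with $r-1$ generators: delete $v_i$
and replace $v_0$ by $v_0+cv_i$.

\emph{Suppose that $v_1,\dots,v_r$ are linearly independent} (this
includes $r=0$). Extend them to a basis of $\QQ^d$, and let
$h_1(x),\dots,h_d(x)$ be the coordinates of $x-v_0$ in this basis.
These are affine functions of $x$. A point $x$ has the form of the
right side of~\eqref{cone} iff it lies in the chamber
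\[
  K=\{x: h_1(x),\dots,h_r(x)>0,\ \ h_{r+1}(x)=\dots=h_d(x)=0\}
\]
and all $h_i(x)$ are integers. Let $D$ be a common denominator of the
coefficients of the $h_i$. For $x\in\ZZ^d$, whether all $h_i(x)$ are
integers depends only on $x\bmod D$.

Compute the points $x_n=\Phi^nx_0$ until two of them agree modulo $D$,
say $x_a\equiv x_b$ with $a<b$. Since $\Phi$ is integral,
$x_{n+b-a}\equiv x_n\pmod D$ for all $n\geq a$. Thus $\Orb_\Phi x_0$ is
the union of $b$ orbits, each of them constant modulo $D$: the orbits
of $x_0,\dots,x_{a-1}$ under the identity map, and the orbits of
$x_a,\dots,x_{b-1}$ under $\Phi^{b-a}$. Keep those orbits at whose
starting point all $h_i$ take integer values. The answer is `yes' iff
one of them meets $K$, and for each of them this is an instance of the
CHP.\qed

\medskip

This proves Theorem~\ref{main}.

\begin{remark}
One oracle query is enough, so the two problems are many-one
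equivalent. Indeed, the reduction above computes a list of $M$
instances of the CHP and returns the disjunction of their answers. If
$M=0$, output a fixed negative instance. Otherwise, as in the proof of
Lemma~\ref{normal}, write the instances with integer data as
$H_j\Phi^nx_0\geq0$, $0\leq j<M$. Taking a direct sum makes $\Phi$ and
$x_0$ common to all $j$, and adding zero rows gives all $H_j$ the same
size. Put
\[
  \Theta(u_0,\dots,u_{M-1})=(\Phi u_{M-1},u_0,\dots,u_{M-2}).
\]
The point $\Theta^{Mn+j}(x_0,0,\dots,0)$ has $\Phi^nx_0$ in place $j$
and zeros elsewhere. So this orbit meets the chamber in which all
coordinates of $\sum_jH_ju_j$ exceed $-1$ iff one of the $M$ answers is
`yes'.
\end{remark}

\end{document}
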